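\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lin}{\llbracket}
\newcommand{\rin}{\rrbracket}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[theo]{Remarks}

\title{On holding probabilities and the hypergroup property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miclo proved that no birth and death Metropolis procedure has the hypergroup property for all convex potentials. We give a short proof, which compares one entry of two equal matrix products. It shows that the zero potential is already an obstruction, so the continuity of the procedure is not needed. The same comparison also excludes every non-symmetric convex potential with equal boundary values.
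\end{abstract}

{\small
\noindent\textbf{Keywords:} hypergroup property, birth and death chains, Metropolis procedures, commuting Markov kernels, Achour--Trim\`eche theorem.
\par\smallskip
\noindent\textbf{MSC2020:} primary: 60J10, secondary: 15A27, 43A62.
}

\section{Introduction}

The aim of this note is to give an elementary proof of the main theorem of Miclo \cite{Mic19}, which answers negatively a discrete version of a question of Bakry.

Let $P$ be a Markov kernel on a finite set $V$. Assume that it is \textbf{reversible} with respect to a positive probability $\mu$, that is, $\mu(x)P(x,y)=\mu(y)P(y,x)$ for all $x,y\in V$. The kernel has the \textbf{hypergroup property} if there are a point $x_0\in V$, called a \textbf{base point}, and an orthonormal basis $\varphi_1\equiv 1,\varphi_2,\dots,\varphi_{|V|}$ of $\LL^2(\mu)$, made of real eigenvectors of $P$ which do not vanish at $x_0$, such that
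\begin{equation}\label{hgp}
\forall\ x,y,z\in V,\qquad \sum_{k=1}^{|V|}\frac{\varphi_k(x)\varphi_k(y)\varphi_k(z)}{\varphi_k(x_0)}\ \geq\ 0.
\end{equation}
There is an analogous notion for the operator $\partial^2-U'\partial$ on a compact interval with Neumann boundary conditions. By the theorem of Achour and Trim\`eche \cite{AT}, as presented by Bakry and Huet \cite{BH}, it holds when the potential $U$ is convex and either symmetric or monotone (the monotone case goes back to Chebli \cite{Che}). As reported in \cite{Mic19}, Bakry asked whether convexity alone is enough.

Here is Miclo's discrete formulation. Fix an integer $N\geq2$, write $\lin0,N\rin:=\{0,1,\dots,N\}$, and let $\cC$ be the set of convex functions on $\lin0,N\rin$. For $U\in\cC$, let $\mu_U$ be the probability proportional to $\exp(-U)$. A Markov kernel $P$ on $\lin0,N\rin$ is a \textbf{birth and death} kernel if $P(x,y)=0$ whenever $|x-y|\geq2$. It is irreducible exactly when $P(x,y)>0$ whenever $|x-y|=1$, and it is then reversible with respect to its unique invariant probability. A \textbf{generalized Metropolis procedure} is a continuous mapping $\cC\ni U\mapsto P_U$, where each $P_U$ is an irreducible birth and death kernel with invariant probability $\mu_U$.

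The second assertion below is Theorem 1 of \cite{Mic19}.

\begin{theo}\label{main}
Let $N\geq2$. An irreducible birth and death kernel on $\lin0,N\rin$ whose invariant probability is uniform never has the hypergroup property. In particular, there is no generalized Metropolis procedure for which all the kernels $P_U$, $U\in\cC$, have the hypergroup property.
\end{theo}

The only earlier proof of the second assertion known to us is that of \cite{Mic19}. It first characterizes the base points of a kernel with simple spectrum through the Markov kernels commuting with it. The intertwining coupling of Diaconis and Fill \cite{DF} and the ergodic theorem then show that base points minimize $\mu$. Next, any two base points are shown to be related by a symmetry of the kernel. Finally, for a non-symmetric $U\in\cC$ with $U(0)=U(N)$, two perturbations of $U$ and a passage to the limit make both $0$ and $N$ base points of $P_U$, which is contradictory. This last step relies on the continuity of the procedure.

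We replace all these steps by the following observation. It does not require locating the base point or finding a second one, and it assumes nothing about the spectrum.

\begin{pro}\label{diag}
Let $P$ be reversible with respect to $\mu$ and have the hypergroup property with base point $x_0$. If $\mu$ attains its minimum at $x$, then
\[
\forall\ n\geq1,\qquad P^n(x,x)\ =\ P^n(x_0,x_0).
\]
\end{pro}

Theorem \ref{main} only uses $n=1$. Since the zero potential is symmetric, its failure is an effect of the discretization, whereas Bakry's question concerns the lack of symmetry. The other values of $n$ address this point: they exclude, one at a time, all the potentials on which the argument of \cite{Mic19} is based.

\begin{pro}\label{asym}
Let $U\in\cC$ satisfy $U(0)=U(N)$. If some irreducible birth and death kernel with invariant probability $\mu_U$ has the hypergroup property, then $U(x)=U(N-x)$ for all $x\in\lin0,N\rin$.
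\end{pro}

Proposition \ref{diag} is proved in Section \ref{general}, directly from \eqref{hgp}, and its antecedents are discussed there. Section \ref{bd} deduces Theorem \ref{main} and then, independently, Proposition \ref{asym}.

\section{A general property}\label{general}

In this section $V$ is an arbitrary finite set.

\begin{proof}[Proof of Proposition \ref{diag}]
By \eqref{hgp}, the matrix
\[
K(y,z)\ :=\ \sum_{k=1}^{|V|}\frac{\varphi_k(x)}{\varphi_k(x_0)}\,\varphi_k(y)\varphi_k(z)\,\mu(z),\qquad y,z\in V,
\]
has non-negative entries. By orthonormality, $K\varphi_k=\frac{\varphi_k(x)}{\varphi_k(x_0)}\varphi_k$ for all $k$. Hence
\[
KP=PK,\qquad K(x_0,\cdot)=\delta_x,\qquad \mu K=\mu,
\]
as one checks by applying both sides of each identity to the $\varphi_k$. For the third one, note that $K\varphi_1=\varphi_1$ and that $\mu[\varphi_k]=0$ for $k\geq2$. The last two identities give
\[
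\mu(x)\ =\ (\mu K)(x)\ =\ \mu(x_0)+\sum_{y\neq x_0}\mu(y)K(y,x).
\]
Since $\mu(x)\leq\mu(x_0)$, we get $K(y,x)=0$ for all $y\neq x_0$. So $K(x_0,x)=1$ is the only non-zero entry of $K$ in its row and in its column, and
\[
P^n(x,x)\ =\ (KP^n)(x_0,x)\ =\ (P^nK)(x_0,x)\ =\ P^n(x_0,x_0).\qedhere
\]
\end{proof}

\begin{rems}
(a) The matrix $K$ is the usual generalized translation by $x$, see \cite[Section 2.3]{BH}, and its three properties above are known. Viewing it as a Markov kernel commuting with $P$ is the approach of Miclo \cite{Mic17,Mic19}.

(b) The inequality $\mu(x_0)\leq\mu(x)$ appears in \cite[Proposition 2.4]{BH} and in \cite[Proposition 4]{Mic19}. What we exploit is its equality case. This is a matrix form of the classical fact that, in a finite hypergroup, an element with the same Haar weight as the identity is invertible (see \cite{BlHe} for the general theory). In the same spirit, Bakry and Huet \cite[Section 2.2]{BH} show that for the uniform measure, a real basis with the dual property, called GKS, must consist of the characters of a group $(\ZZ/2\ZZ)^d$.
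\end{rems}

\section{On the birth and death case}\label{bd}

It remains to use the fact that $0$ has one neighbour in $\lin0,N\rin$, while $1$ has two.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that an irreducible birth and death kernel $P$, with uniform invariant probability $\mu$, has the hypergroup property. Every point minimizes $\mu$, so Proposition \ref{diag} gives $P(0,0)=P(1,1)$. Reversibility gives $P(0,1)=P(1,0)$. Therefore
\[
P(1,2)\ =\ 1-P(1,1)-P(1,0)\ =\ 1-P(0,0)-P(0,1)\ =\ 0,
\]
which contradicts irreducibility. The second assertion follows by taking $U=0$, which belongs to $\cC$ and for which $\mu_U$ is uniform.
\end{proof}

Miclo's theorem is now proved. For the complement on non-symmetric potentials, we use the classical fact that an irreducible birth and death kernel is determined by its return probabilities to $0$. The argument is recalled in the proof.

\begin{proof}[Proof of Proposition \ref{asym}]
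Let $P$ be such a kernel and set $Q(x,y):=P(N-x,N-y)$. By convexity, $\mu_U$ attains its minimum at both $0$ and $N$. Proposition \ref{diag} thus gives
\[
\forall\ n\geq1,\qquad P^n(0,0)\ =\ P^n(N,N)\ =\ Q^n(0,0).
\]
We show by induction on $j$ that $P(j,\cdot)=Q(j,\cdot)$. For $j=0$, take $n=1$ and use the row sums. Now let $j\in\lin1,N\rin$ and assume that the rows $0,\dots,j-1$ agree. Expand $P^n(0,0)$ and $Q^n(0,0)$ as sums over the paths of length $n$ from $0$ to $0$ with increments in $\{-1,0,1\}$.

For $n=2j$, a single path reaches $j$, namely the one going straight up and straight down. It uses the step $j\to j-1$ once. Its other steps have positive probabilities, which are the same for $P$ and $Q$, and every other path has the same weight for $P$ and $Q$. So $P(j,j-1)=Q(j,j-1)$.

For $n=2j+1$, no path reaches $j+1$, and a single path uses the step $j\to j$: it goes straight up, stays once at $j$, and goes straight down. The same reasoning gives $P(j,j)=Q(j,j)$. The row sums then yield $P(j,\cdot)=Q(j,\cdot)$.

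Thus $P=Q$. By uniqueness of the invariant probability, $\mu_U(x)=\mu_U(N-x)$ for all $x$, so $U$ is symmetric.
\end{proof}

\begin{rems}
(a) For $N\geq3$ and $a>0$, consider $U(x):=a(x^3-N^2x)$. It vanishes at $0$ and $N$, its second differences are at least $6a$, and $U(1)-U(N-1)=a(N-1)(N-2)\neq0$. By Proposition \ref{asym}, no choice of $P_U$ has the hypergroup property. So there are counterexamples which are neither symmetric nor monotone and are as convex as one wishes.

(b) For $N=2$, every potential with $U(0)=U(N)$ is symmetric, so the argument of \cite{Mic19} recalled in the introduction needs $N\geq3$. The proof of Theorem \ref{main} covers $N=2$ as well. One instance of that case, the kernel with $P(x,y)=1/2$ for $|x-y|=1$ on $\lin0,2\rin$, is treated in the final remarks of \cite{Mic19} through a discrete wave equation.

(c) The simple random walk on $\lin0,N\rin$ which leaves each endpoint with probability one does have the hypergroup property \cite{Mic17}. This is consistent with Theorem \ref{main}, because its invariant probability gives each endpoint half the mass of an interior point.
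\end{rems}

\end{document}
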